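# The Capacity of Multidimensional Channels with Stationary Ergodic Synchronization Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study channels that write an array of symbols on a $D$-dimensional medium after a random warping of its coordinates. For $D=1$, they include deletion, insertion and backtracking channels with arbitrary memory. We prove a coding theorem in every dimension for every stationary ergodic error field of finite entropy, under a moment condition and a nondegeneracy condition. We also determine the strong-converse capacity: it equals the capacity available to a transmitter that knows the Kronecker factor of the error field, so the strong converse holds for all weakly mixing fields. Finally, we exhibit a transition in the dimension. An arbitrarily weak Gaussian elastic deformation removes all the benefit of knowing the layout of a periodic medium when $D\le2$, and almost none of it when $D\ge3$.

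## I. Introduction

We consider a channel whose input is an array $X$ over a finite alphabet $\mathcal X$, indexed by $\Lambda_n=\{0,\dots,n-1\}^D$. We write $N=n^D$, use base-two logarithms, and let $|\cdot|$ denote the maximum norm of a vector.

The errors are described by a stationary ergodic field $\Theta=(\Theta_v)_{v\in\mathbb Z^D}$, independent of the input, with countable alphabet and $H(\Theta_0)<\infty$. Its shifts are denoted by $T^v$. The field determines a warp $\psi:\mathbb Z^D\to\mathbb Z^D$ through
$$\psi(0)=0,\qquad \psi(v+e_i)-\psi(v)=\Delta_i(\Theta_v),\quad i=1,\dots,D,$$
where these equations are assumed to be consistent almost surely. We assume that $E|\Delta_i(\Theta_0)|^s<\infty$ for some $s>D$, and that the matrix $A$ with columns $E\Delta_i(\Theta_0)$ is invertible.

Fix a finite set $\Gamma\subset\mathbb Z^D$, a finite alphabet $\mathcal Y$ containing a blank letter, and a function $g$ with values in $\mathcal Y\cup\{*\}$. For each $c\in\Gamma$, site $v$ writes the letter $g(X_v,\Theta_v,c)$ in cell $\psi(v)+c$, unless this value is $*$. If several sites write in one cell, the lexicographically last one prevails. Unwritten cells are blank, and the output $Y$ is the resulting array. Memoryless noise is included by adding an independent and identically distributed (IID) component to $\Theta$. The deletion channel is the case $D=1$, $\Gamma=\{0\}$, in which a deleted site has $\Delta_1=0$ and writes nothing.

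Let $M(n,\epsilon)$ be the largest size of a code with average error probability at most $\epsilon$. Let $\underline C_\epsilon$ and $\overline C_\epsilon$ be the lower and upper limits of $N^{-1}\log M(n,\epsilon)$. The capacity $C$ and the strong-converse capacity $C^+$ are the limits of these quantities as $\epsilon\to0$ and as $\epsilon\to1$, respectively.

The coding theorem for one-dimensional IID synchronization errors is due to Dobrushin [1]; see also Ahlswede and Wolfowitz [2]. It has been extended to channels with intersymbol interference or finite-state memory [3]–[5], and to errors correlated with the input [6]. Kieffer [7] and Gray and Ornstein [8] treat very general memory, but in their channels the output positions are aligned with the input positions. We are not aware of a coding theorem for warps in dimension $D\ge2$. Even for $D=1$, we know of no characterization of $C^+$ for general ergodic synchronization errors.

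This paper answers both questions in terms of the block capacities $f(L)$ and $\bar f(L)$ defined in Section II. The first is the capacity of one block of side $L$. The second is the average capacity of that block when the Kronecker factor of $\Theta$ is known at both ends.

*Theorem 1:* The following limits exist, and
$$C=\lim_{\epsilon\to0}\underline C_\epsilon=\lim_{\epsilon\to0}\overline C_\epsilon=\lim_{L\to\infty}\frac{f(L)}{L^D}=\lim_{n\to\infty}\frac1N\max_{P(X)}I(X;Y).$$

*Theorem 2:* The following limits exist, and
$$C^+=\lim_{\epsilon\to1}\underline C_\epsilon=\lim_{\epsilon\to1}\overline C_\epsilon=\lim_{L\to\infty}\frac{\bar f(L)}{L^D}.$$
In particular, $C^+=C$ whenever $\Theta$ is weakly mixing.

We decouple the channel by describing where each block lands and paying for that description. This technique was used for the IID deletion channel by Fertonani and Duman [9]. Here three further difficulties arise: the images of the blocks can overlap, the errors in different blocks are dependent, and the block shift need not be ergodic.

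The paper is organized as follows. Section II introduces the block channel, and Section III derives a lower bound that serves both theorems. Sections IV and V give the matching upper bounds. Section VI proves the transition in the dimension, and Section VII concludes.

## II. An Auxiliary Block Channel

Let $B_L=\mathbb Z^D\cap A[0,L)^D$ and $\mathcal Z=\mathcal Y^{B_L}$. For $x\in\mathcal X^{\Lambda_L}$, let $Z(x,\Theta)\in\mathcal Z$ be the restriction to $B_L$ of the output produced by $x$ alone. It depends on $\Theta$ only through $\Theta_{\Lambda_L}$. Its law $W(z|x)$ is a channel with finite alphabets, whose capacity is $f(L)$.

We use three known results.

* **Shape theorem** [10]. Under our moment assumption, $|\psi(v)-Av|/|v|\to0$ almost surely as $|v|\to\infty$.
* **Kronecker factor** [11]. There are a compact metrizable abelian group $G$, a homomorphism $\tau:\mathbb Z^D\to G$, and a Haar-distributed variable $\kappa=\kappa(\Theta)$ with $\kappa(T^v\Theta)=\kappa+\tau(v)$, which generates the same $\sigma$-field as the eigenfunctions of the shifts. The field is weakly mixing exactly when $G$ is trivial.
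* **Koopman–von Neumann theorem** [11]. If $F,F'\in L^2$ and $E[F|\kappa]=0$, then
$$\sum_{|v|\le n}\big|E[F'\cdot F\circ T^v]\big|=o(N).\tag{1}$$

Let $W_k$ be the block channel conditioned on $\kappa=k$, let $f_k(L)$ be its capacity, and set $\bar f(L)=Ef_\kappa(L)$.

*Lemma 1:* For every $L$ there are sets $\mathcal P_n$ such that the blocks $p+\Lambda_L$, $p\in\mathcal P_n$, are disjoint subsets of $\Lambda_n$, $|\mathcal P_n|L^D/N\to1$, and, for every integrable $F$,
$$\frac1{|\mathcal P_n|}\sum_{p\in\mathcal P_n}F(T^p\Theta)\to EF\quad\text{in }L^1.\tag{2}$$

To prove the lemma, we cut $L^D$ slabs of thickness $\lfloor n/L^D\rfloor$ out of $\Lambda_n$ and index them by $j\in\Lambda_L$. In slab $j$, we take all blocks that fit and whose corner is congruent to $j$ modulo $L$. These corners form a box in $j+L\mathbb Z^D$ with sides tending to infinity. The $L^D$ boxes have asymptotically equal sizes.

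Let $F_L$ be the conditional expectation of $F$ given the $L\mathbb Z^D$-invariant events. By the mean ergodic theorem, the average over box $j$ tends to $F_L\circ T^j$ in $L^1$. The location of the box is irrelevant, by stationarity and the invariance of $F_L$. The function $L^{-D}\sum_jF_L\circ T^j$ is invariant under all shifts, so it equals $EF$. This proves the lemma.

For an input array $x$, let $x_p$ be its restriction to block $p$. We set $Z_p=Z(x_p,T^p\Theta)$ and $\mathbf Z=(Z_p)_{p\in\mathcal P_n}$.

*Lemma 2:* For every $\delta>0$, the following statements hold for all sufficiently large $L$.

(a) There are events $\mathcal E_n$, depending only on $\Theta$, with $P(\mathcal E_n)\to1$. There are also fixed set-valued maps $\Phi$ and $\Psi$, with values of size at most $2^{\delta N}$ for large $n$, such that on $\mathcal E_n$, for every input,
$$\mathbf Z\in\Phi(Y),\qquad Y\in\Psi(\mathbf Z).$$

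(b) For $n=L$, there is an event $\mathcal E$, depending only on $\Theta$, with $P(\mathcal E)\ge1-\delta$. On $\mathcal E$, the output $Y$ lies in a set of size at most $2^{\delta N}$ determined by $Z(X,\Theta)$.

To prove the lemma, fix $0<\eta\le1/8$. Below, $K$ denotes constants independent of $\eta$, $L$ and $n$. We call a corner $p$ *good* if
$$|A^{-1}(\psi(p+u)-\psi(p))-u|\le\eta\max(L,|u|)\qquad\text{for all }u\in\mathbb Z^D.$$
By the shape theorem, the probability of this event tends to one as $L\to\infty$. We take $L$ so large that this probability exceeds $1-\eta$ and that $|A^{-1}c|\le\eta L$ for all $c\in\Gamma$. The *core* of $B_L$ is its intersection with $A[3\eta L,L-3\eta L)^D$. For large $L$, we have $|B_L|\le KL^D$, and at most $K\eta L^D$ points of $B_L$ lie outside the core.

Let $p$ be good, and suppose that site $p+u$ writes in cell $\psi(p)+w$. Then
$$|A^{-1}w-u|\le\eta\max(L,|u|)+\eta L.\tag{3}$$
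This has two consequences.

* If $w\in B_L$, then (3) gives $|u|\le2L$, and hence $|A^{-1}w-u|\le3\eta L$. A core cell can therefore be written only from inside the block, so $Y(\psi(p)+w)=Z_p(w)$ on the core.
* If $u\in[2\eta L,L-2\eta L)^D$, then (3) gives $w\in B_L$.

Let $\mathcal E_n$ be the event that at most $2\eta|\mathcal P_n|$ corners are not good, that $|\psi(v)|\le Kn$ on $\Lambda_n$, and that $\sum_{v\in\Lambda_n}\sum_i\|\Delta_i(\Theta_v)\|_1\le KN$. Its probability tends to one by (2), the shape theorem and the ergodic theorem.

We first count the possible anchor vectors $(\psi(p))_{p\in\mathcal P_n}$ on $\mathcal E_n$. Order the corners along a Hamiltonian path of the grid $\Lambda_n$ that starts at the origin. The successive differences of the anchors form a vector of $m=D|\mathcal P_n|$ integers with $\ell_1$-norm at most $KN$. There are at most
$$2^m\binom{\lceil KN\rceil+m}{m}\le2^{KN(\log L)/L^D}$$
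such vectors.

Suppose now that the anchors are given. Reading $Y$ in the windows $\psi(p)+B_L$ yields $\mathbf Z$, up to $K\eta N$ errors among at most $KN$ entries.

Conversely, copy each $Z_p$ into its window, resolve overlaps by a fixed rule, and leave all other cells blank. A wrong cell is of one of two kinds:

* it was copied from a window entry outside the core of a good block;
* it lies outside all windows, and was written by an uncovered site, a site of a bad block, or a site in the margin of a good block.

For large $n$ there are at most $K\eta N$ wrong cells, all within distance $Kn$ of the origin.

In either direction, the number of possible corrections is at most $2^{\beta(\eta)N}$, where $\beta(\eta)\to0$ as $\eta\to0$. Choosing $\eta$ small and then $L$ large proves (a).

For (b), let $\mathcal E$ be the event that the origin is good. The output then equals $Z(X,\Theta)$ on $B_L$. Outside $B_L$ it has at most $K\eta N$ nonblank cells, all within distance $Kn$ of the origin. The same count completes the proof.

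## III. The Lower Bound

In this section we show that
$$\underline C_\epsilon\ge\limsup_L\frac{f(L)}{L^D}\quad\text{for every }\epsilon,\qquad\quad \lim_{\epsilon\to1}\underline C_\epsilon\ge\limsup_L\frac{\bar f(L)}{L^D}.\tag{4}$$
We prove the second inequality first. The idea is that the transmitter guesses $\kappa$, and its guess is nearly right with a probability that does not vanish as $n$ grows.

Fix $\delta$ and $L$ as in Lemma 2, and drop the argument $L$ from the block capacities. For each $k\in G$, choose an input law $P_k$ with $I(P_k,W_k)\ge f_k-1$. Taking the first such law in a fixed countable dense set makes this choice measurable. Define
$$V_k(z|x)=\tfrac12W_k(z|x)+\tfrac1{2|\mathcal Z|},\qquad m_k(x,z)=\log\frac{V_k(z|x)}{\sum_{x'}P_k(x')V_k(z|x')}.$$
The functions $m_k$ are uniformly bounded, and
$$\sum_xP_k(x)\,2^{m_k(x,z)}=1\quad\text{for every }z.\tag{5}$$
Since $V_k\ge W_k/2$, and since cross-entropy is at least entropy, the mean of $m_k$ under $P_k\times W_k$ is at least $f_k-2$.

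For $\alpha\in G$, set
$$F^\alpha(\Theta)=\sum_xP_{\kappa+\alpha}(x)\,m_{\kappa+\alpha}(x,Z(x,\Theta)).$$
Its mean is
$$\mu(\alpha)=\sum_{x,z}\int_GP_{k+\alpha}(x)\,m_{k+\alpha}(x,z)\,W_k(z|x)\,dk.$$
Translation is continuous in $L^1(G)$, so $\mu$ is continuous. Also, $\mu(0)\ge\bar f-2$. Hence the set $U=\{\alpha:\mu(\alpha)>\bar f-3\}$ has Haar measure $\pi>0$.

We draw $k_0$ from the Haar measure, as part of the code. We then draw $M$ codewords independently. Within a codeword, the blocks are independent, block $p$ has law $P_{k_0+\tau(p)}$, and the uncovered sites carry a fixed letter. The decoder outputs the unique codeword $x$, if there is one, for which some $z\in\Phi(Y)$ satisfies
$$\sum_pm_{k_0+\tau(p)}(x_p,z_p)\ge|\mathcal P_n|(\bar f-4).\tag{6}$$

By (5) and Markov's inequality, a given wrong codeword passes this test with probability at most $2^{\delta N-|\mathcal P_n|(\bar f-4)}$.

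For the transmitted codeword, put $\alpha=k_0-\kappa$. This variable is Haar-distributed and independent of $\Theta$, and $k_0+\tau(p)=\kappa(T^p\Theta)+\alpha$. Given $\alpha$ and $\Theta$, the terms of (6) with $z=\mathbf Z$ are independent and bounded, with means $F^\alpha(T^p\Theta)$. For every $\alpha\in U$, Lemma 1, Chebyshev's inequality and Lemma 2 show that the test is passed with probability tending to one.

Thus, with $\log M$ equal to $|\mathcal P_n|(\bar f-4)-2\delta N$ up to rounding, the probability of correct decoding is at least $\pi-o(1)$. Some deterministic code does at least as well. Its rate tends to $(\bar f(L)-4)/L^D-2\delta$. Since $\delta$ is arbitrary and $L$ is any sufficiently large integer, the second inequality in (4) follows.

The same argument applies when $G$ is replaced by the trivial group. Then $W_k=W$, $\bar f=f$ and $\pi=1$, which gives the first inequality.

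## IV. The First Upper Bound

We apply Lemma 2(b) with $L=n$ and write $Z=Z(X,\Theta)$. Since $X$ is independent of $\mathcal E$,
$$\begin{aligned}I(X;Y)&\le I(X;Y|\mathbf 1_{\mathcal E})\\&\le P(\mathcal E)\,[I(X;Z|\mathcal E)+\delta N]+\delta N\log|\mathcal X|\\&\le f(n)+1+\delta N(1+\log|\mathcal X|).\end{aligned}$$
The last step uses $P(\mathcal E)I(X;Z|\mathcal E)\le I(X;Z|\mathbf 1_{\mathcal E})\le I(X;Z)+1$. As $\delta$ is arbitrary, Fano's inequality gives
$$(1-\epsilon)\log M(n,\epsilon)-1\le\max_{P(X)}I(X;Y)\le f(n)+o(N).\tag{7}$$

Taking lower limits in (7), using (4), and letting $\epsilon\to0$, we obtain
$$\limsup_L\frac{f(L)}{L^D}\le\liminf_n\frac1N\max_{P(X)} I(X;Y)\le\liminf_n\frac{f(n)}N.$$
Hence $f(L)/L^D$ converges. Taking upper limits in (7) completes the proof of Theorem 1.

## V. The Second Upper Bound

In this section we show that, for every $\epsilon<1$,
$$\overline C_\epsilon\le\liminf_L\frac{\bar f(L)}{L^D}.\tag{8}$$
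Together with (4), this proves Theorem 2. We fix $\delta$ and $L$ as in Lemma 2. Two further lemmas are needed: one controls the dependence among the blocks, and the other gives a law of large numbers that is uniform over all codewords.

Let $\theta_p$ be the restriction of $\Theta$ to block $p$, and let $\theta=(\theta_p)_{p\in\mathcal P_n}$. Define
$$\ell=\log\frac{P(\theta|\kappa)}{\prod_pP(\theta_p|\kappa)}.$$

*Lemma 3:* There are numbers $e_L\to0$ such that $\limsup_nP(\ell>\delta N)\le e_L/\delta$.

To prove the lemma, put $H_L=H(\Theta_{\Lambda_L}|\kappa)$. The $\sigma$-field generated by $\kappa$ is shift invariant, so subadditivity shows that $H_L/L^D$ converges to a limit $h$. The blocks leave $o(N)$ sites uncovered, and $H(\Theta_0)<\infty$. Therefore $H(\theta|\kappa)\ge H_n-o(N)$, and
$$E\ell=|\mathcal P_n|H_L-H(\theta|\kappa)\le N\,(H_L/L^D-h+o(1)).$$
The negative part of a log-likelihood ratio has mean at most one. Markov's inequality applied to the positive part proves the lemma, with $e_L=H_L/L^D-h$.

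Recall that $f_k=\min_Q\max_xD(W_k(\cdot|x)\|Q)$ [12]. Choose a law within one bit of this minimum from a countable dense set, and average it with the uniform law. This gives a measurable family $Q_k$ with
$$Q_k(z)\ge\frac1{2|\mathcal Z|},\qquad\max_xD(W_k(\cdot|x)\|Q_k)\le f_k+2.$$
For an input array $x$, define
$$S(x)=\sum_p\log\frac{W_{\kappa+\tau(p)}(Z_p|x_p)}{Q_{\kappa+\tau(p)}(Z_p)},\qquad s_n=|\mathcal P_n|(\bar f+4).$$

*Lemma 4:* We have $\max_xP(S(x)>s_n)\to0$.

To prove the lemma, for each block input $a\in\mathcal X^{\Lambda_L}$ we set
$$F_a(\Theta)=\log\frac{W_\kappa(Z(a,\Theta)|a)}{Q_\kappa(Z(a,\Theta))},\qquad F'_a=F_a-E[F_a|\kappa].$$
These functions are in $L^2$, because $\mathcal Z$ is finite and $Q_k$ is bounded below. Since $E[F_a|\kappa]\le f_\kappa+2$,
$$S(x)\le\sum_p\big(f_{\kappa+\tau(p)}+2\big)+\sum_pF'_{x_p}\circ T^p.$$
The first sum does not depend on $x$. By Lemma 1, it is at most $|\mathcal P_n|(\bar f+3)$ with probability tending to one. The second moment of the second sum is at most
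$$|\mathcal P_n|\sum_{|v|\le n}\ \sum_{a,a'}\big|E[F'_a\cdot F'_{a'}\circ T^v]\big|.$$
This bound does not depend on $x$ either, and it is $o(N^2)$ by (1). Chebyshev's inequality proves the lemma.

Now consider any code with $M$ messages, and condition on $\kappa=k$. For a fixed codeword $x$, the block output $Z_p$ is a function of $\theta_p$. Its conditional law is $W_{k+\tau(p)}(\cdot|x_p)$. Moreover, $S(x)$ is a function of $k$ and $\mathbf Z$. Consequently, for every $z$,
$$P\big(\mathbf Z=z,\ \ell\le\delta N,\ S(x)\le s_n\,\big|\,\kappa=k\big)\le2^{\delta N+s_n}\prod_pQ_{k+\tau(p)}(z_p).\tag{9}$$

On $\mathcal E_n$, correct decoding requires the message to be the decoder's answer to some element of $\Psi(\mathbf Z)$. For each value of $\mathbf Z$, at most $2^{\delta N}$ messages qualify. We sum (9) over these messages and over $z$, and then average over $k$. By Lemmas 2–4,
$$P(\text{correct})\le\frac{e_L}\delta+o(1)+\frac{2^{2\delta N+s_n}}M.$$

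For all sufficiently large $L$, we have $e_L/\delta<(1-\epsilon)/2$. For such $L$,
$$\overline C_\epsilon\le\frac{\bar f(L)+4}{L^D}+2\delta.$$
Letting $L\to\infty$ and then $\delta\to0$ proves (8). If $\Theta$ is weakly mixing, then $G$ is trivial and $\bar f=f$, so $C^+=C$.

## VI. Discussion on the Role of the Dimension

Theorem 2 says that a transmitter can gamble only on the almost periodic part of the errors. We now show that the dimension can decide whether a periodic structure remains usable after an elastic deformation.

Suppose that cell $w$ is of kind $w_1\bmod2$. A symbol written in a cell of kind $s$ passes through a discrete memoryless channel $W_s$, and the layout is known at both ends. Define
$$C_0=\max_P\tfrac12\big[I(P,W_0)+I(P,W_1)\big],\qquad C_1=\tfrac12\big[\max_PI(P,W_0)+\max_PI(P,W_1)\big].$$
Without deformation, the capacity is $C_1$.

Let $\varphi$ be the discrete Gaussian free field on $\mathbb Z^D$ with $\varphi(0)=0$. We use the following standard facts [13].

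* $E(\varphi(u)-\varphi(v))^2$ is the effective resistance between $u$ and $v$. It is at most one for neighbors, and it is bounded when $D\ge3$.
* The variance of $\varphi(u)$ given $\varphi(v)$ is the resistance between $u$ and $\{0,v\}$. When $D\le2$, it tends to infinity with $\min(|u|,|u-v|)$, by recurrence.

For $\sigma>0$, let $\xi(v)$ be the integer nearest to $\sigma\varphi(v)$. Site $v$ writes in cell $v+\xi(v)e_1$, with overwriting as before. The origin is pinned, so this channel is not stationary, and we treat it directly.

*Theorem 3:* Fix $\epsilon\in(0,1)$. As $\sigma\to0$, both $\underline C_\epsilon$ and $\overline C_\epsilon$ tend to $C_0$ if $D\le2$, and to $C_1$ if $D\ge3$. When $D\le2$, the bound $\overline C_\epsilon\le C_0$ holds for every $\sigma>0$.

**Upper bounds.** Let $s_v=v_1+\xi(v)\bmod2$. We give the receiver $\xi$ and the noisy output $Z_v$ of every site, including the overwritten sites. For any laws $Q_0,Q_1$ and any $\gamma$, the standard change-of-measure bound [14] gives
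$$P(\text{correct})\le P\Big(\sum_v\log\frac{W_{s_v}(Z_v|X_v)}{Q_{s_v}(Z_v)}>\gamma\Big)+\frac{2^\gamma}M.\tag{10}$$
For the choices below, the numbers $d_s(a)=D(W_s(\cdot|a)\|Q_s)$ are finite. Given $\xi$ and the codeword $x$, the sum in (10) then has independent bounded terms and mean $\sum_vd_{s_v}(x_v)$. It suffices to bound this mean.

When $D\ge3$, let $Q_s$ be the capacity-achieving output law of $W_s$. The mean is at most $NC_1+K\,\#\{v:\xi(v)\ne0\}+o(N)$. Each site has $P(\xi(v)\ne0)\le K\sigma^2$. By Markov's inequality,
$$\#\{v:\xi(v)\ne0\}\le K\sigma N\quad\text{with probability at least }1-\sigma.\tag{11}$$
Hence $\overline C_\epsilon\le C_1+K\sigma$ for small $\sigma$.

When $D\le2$, let $P^*$ attain $C_0$, and let $Q_s=P^*W_s$. The Kuhn–Tucker conditions give $\frac12[d_0(a)+d_1(a)]\le C_0$ for every letter $a$. The mean is therefore at most
$$NC_0+\sum_vb_v(-1)^{\xi(v)},$$
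where the $b_v$ are bounded and depend only on the codeword.

A Gaussian variable whose variance tends to infinity becomes uniform modulo $2$, uniformly in its mean. Conditioning on $\varphi(v)$ thus shows that $E(-1)^{\xi(u)+\xi(v)}\to0$ as $\min(|u|,|u-v|)\to\infty$. The last sum consequently has second moment $o(N^2)$, uniformly over the codewords. By (10), $\overline C_\epsilon\le C_0$.

**Lower bounds.** Let $J$ be the sum of $|\xi(u)-\xi(v)|$ over the edges of $\Lambda_n$. For $t\le1/4$, a centered Gaussian variable lies within $t$ of $\mathbb Z+\frac12$ with probability at most $Kt$, whatever its variance. Indeed, its density decreases away from zero and is uniformly bounded outside $(-\frac14,\frac14)$. Each edge therefore contributes at most $Kt+2\sigma^2/t^2$ to $EJ$. Taking $t=\sigma^{2/3}$, we get
$$J\le K\sigma^{1/3}N\quad\text{with probability at least }1-\sigma^{1/3}.\tag{12}$$
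A field $\xi$ on $\Lambda_n$ is determined by its increments. The number of fields satisfying (12) is thus at most $2^{\beta(\sigma)N}$, where $\beta(\sigma)\to0$.

At most $J$ sites are overwritten. To see this, follow a row of sites and consider the distance from the current cell to the rightmost cell reached so far. An increment $-j<0$ of $\xi$ raises this distance by $j-1$. Any other step that fails to reach a new rightmost cell lowers it by at least one. So the number of steps that fail to reach a new rightmost cell is at most the total negative variation of $\xi$ along the row.

We draw the symbols of the codewords independently, with law $P_v$ at site $v$. When $D\le2$, we take $P_v=P^*$. When $D\ge3$, we take the optimal input law of $W_{v_1\bmod2}$. Let $V_s$ be the mixture of $W_s$ with the uniform law, the latter having weight $\eta$. For each field $\xi$ satisfying (12), the decoder computes the score
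$$\sum_v\log\frac{V_{s_v}\big(Y(v+\xi(v)e_1)\,\big|\,x_v\big)}{(P_vV_{s_v})\big(Y(v+\xi(v)e_1)\big)}.$$
As in (5), a wrong codeword reaches a level $\gamma$ for some such field with probability at most $2^{\beta(\sigma)N-\gamma}$.

For the true codeword and the true field, replacing the overwritten outputs by the $Z_v$ changes the score by at most $K_\eta J$. After this replacement, the terms are independent and bounded given $\xi$. Their means tend to $I(P_v,W_{s_v})$ as $\eta\to0$.

* When $D\le2$, the kinds $s_v$ alternate along each row except across edges where $\xi$ changes. Each kind thus occurs $N/2+O(J+n^{D-1})$ times.
* When $D\ge3$, we have $s_v=v_1\bmod2$ except at the sites counted in (11).

Letting $n\to\infty$, then $\sigma\to0$, and then $\eta\to0$ shows that all rates below $C_0$, respectively $C_1$, are achievable with error probability at most $\epsilon$. This proves Theorem 3.

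As an example, let the input alphabet consist of two disjoint sets of $q$ letters. Let $W_s$ reproduce the letters of set $s$ and erase the others. Then $C_1=\log(q+1)$ and $C_0=1+\frac12\log q$. For large $q$, an arbitrarily weak deformation removes nearly half of the capacity of a tape or a sheet, but almost none of the $\epsilon$-capacity of a three-dimensional medium.

The mechanism is the absence of long-range positional order in low dimensions, as in the Mermin–Wagner theorem [15]. Losses of coordination caused by unknown one-dimensional offsets have been studied in [16], [17].

## VII. Conclusions

We have determined the capacity and the strong-converse capacity of stationary ergodic synchronization channels in every dimension. We have also shown that the value of knowing the layout of a medium changes abruptly between dimensions two and three.

These results have limits. Theorems 1 and 2 are limit formulas, and they give neither closed forms nor a rate of convergence for general ergodic errors. Each site writes in a bounded number of cells, and the warp may not depend on the input. Theorem 3 concerns a layout known at both ends. We have not settled whether dirty-paper coding against a random state known only to the transmitter also loses its entire gain when $D\le2$.
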